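\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\To}{T(\oo\text{-}\exp)}
\newcommand{\TO}{T(\cO\text{-}\exp)}
\newcommand{\Tan}{T_{an}(\cO\text{-}\exp)}
\newcommand{\Tm}{T^{-}_{an}(\cO\text{-}\exp)}

\begin{document}

\title{Henselian valued fields with partial exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $k$ is an exponential field of characteristic zero, the valuation ring of a Hahn field $k((t^\Gamma))$ carries a natural exponential function. We axiomatize these structures in the language of valued fields with one new symbol, and we prove completeness, model completeness and decidability relative to $k$ and $\Gamma$, with no further hypothesis on either. This gives the Ax--Kochen--Ershov theorem expected by \'Angel and Caicedo. In the presence of restricted analytic functions, we extend their quantifier elimination to arbitrary value groups. As applications, the $p$-adic exponential ring is model complete, and definably complete fields with restricted exponentiation are polynomially bounded.

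\medskip
\noindent\textbf{Keywords:} Henselian valued field, Hahn field, exponential function, Ax--Kochen--Ershov principle, model completeness, Schanuel property

\noindent\textbf{MSC Classification:} 03C10, 03C60, 03C64, 12J10, 12L12
\end{abstract}

\section{Introduction}

A Hahn field $\R((t^\Gamma))$ with $\Gamma\neq 0$ cannot be made into an ordered exponential field \cite{KKS}, but Taylor expansion defines an exponential on its valuation ring. \'Angel and Caicedo \cite{AC} introduced the theory $\Tan$ of real closed fields with restricted analytic functions and an exponential on a proper convex subring $\cO$. They proved that it is model complete, complete and weakly o-minimal, and that it eliminates quantifiers once $\log$, inverses and roots are added. Their setting requires a divisible value group, a residue field which is a model of $T_{an}(\exp)$, and a symbol for every restricted analytic function. They end by suggesting an Ax--Kochen--Ershov theorem for $(\R((t^\Gamma)),\cO,\exp)$ with $\Gamma$ arbitrary.

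In this paper we remove all three requirements. We study a theory $\TO$ of valued fields of residue characteristic zero with a homomorphism $\exp:\cO\to\cO^\times$. Its axioms are Taylor's estimates, Newton's lemma for exponential polynomials, and a lifting axiom for exponential equations over $\Z$. The residue field $k$ of a model may be any exponential field, and the value group $\Gamma$ any ordered abelian group. Our main result (Theorem \ref{main}) is the following.

\medskip
\textit{The theory $\TO$ axiomatizes the Hahn fields $(k((t^\Gamma)),\cO,\exp)$. Two models are elementarily equivalent if and only if their exponential residue fields and their value groups are. An extension of models is elementary if and only if the extensions of exponential residue fields and of value groups are. A model is decidable if and only if $(k,\exp)$ and $\Gamma$ are.}
\medskip

The lifting axiom cannot be omitted: it is redundant over $k$ exactly when $k$ has the Schanuel property (Theorem \ref{schanuel}). We do not claim quantifier elimination in this small language. In the language of \cite{AC} we do obtain it (Theorem \ref{qe}):

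\medskip
\textit{If real closedness is dropped from $\Tan$, the resulting theory, expanded by $\log$ and inverses, eliminates quantifiers relative to the value group.}
\medskip

The case of a nontrivial divisible group gives back the completeness, model completeness and quantifier elimination of \cite{AC}.

The closest earlier results are the analytic Ax--Kochen--Ershov theorems of van den Dries \cite{D92}, of Bhardwaj and van den Dries \cite{BD}, who allow a lift of the residue field in the language, and of Nguyen, Stout and Vermeulen \cite{NSV}, who treat restricted real analytic functions with arbitrary value group. They rely on Weierstrass division, and so use languages much larger than ours. We use Ax's theorem \cite{Ax} instead. We embed Hahn fields of finite rank into a saturated model so that the exponential is preserved up to a small error, and Ax's theorem provides the transversality which lets Newton's lemma remove the error. This use of Ax's theorem is modelled on Kirby's extension of derivations \cite{Kirby}. In definably complete fields, Berarducci and Gallinaro \cite{BG} have used Ax's theorem to prove model completeness, and have lifted the exponential residue field assuming Schanuel's conjecture.

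The method also settles two other questions. Macintyre proved that the $p$-adic exponential ring is model complete after adding certain trigonometric functions (see \cite{Mar2}), and Mariaule \cite{Mar1} records as open whether it is so without them. We show that it is. We also prove that the theory of restricted exponentiation in \cite{BG} is polynomially bounded, which is obtained there under Schanuel's conjecture and left open in general.

Section 2 collects the results that we quote, and Section 3 gives the axioms. Section 4 deals with an exponential on the maximal ideal, and Section 5 with one on the valuation ring. Restricted analytic functions are added in Section 6, and the two applications are in Section 7. Our general reference for the model theory of valued fields is \cite{D14}.

\section{Preliminaries}

All fields, including residue fields, have characteristic zero.

\subsection{Valued fields and Hahn fields}

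A valued field $K$ has valuation $v$, valuation ring $\cO$, maximal ideal $\oo$, residue field $k=\res(K)$ and value group $\Gamma$, possibly trivial. We regard $k$ and $\Gamma$ as sorts. The residue of $x$ is $\bar x$, and the valuation of a tuple is the least valuation of its entries. A \textit{lift} is a field embedding $\sigma:k\to\cO$ with $\overline{\sigma\alpha}=\alpha$. If $K$ is henselian, then lifts exist and $1+\oo$ is divisible.

\begin{Lem}\label{standard}
Let $G$ be a Hahn field.
\begin{enumerate}
\item[$(1)$] \emph{(\cite{Kap}, \cite{D14})} If $L\subseteq L'$ is an immediate extension and $K$ is henselian and $|L'|^+$-saturated, every valued field embedding $L\to K$ extends to $L'$.
\item[$(2)$] \emph{(\cite{Kap}, \cite{Baur})} Let $H$ be a valued field extension of $G$. For $a\in H\setminus G$, the set $v(a-G)$ has a maximum. Every finite dimensional $G$-subspace of $H$ has a valuation basis, that is, a basis $(h_i)$ with $v(\sum g_ih_i)=\min v(g_ih_i)$ for all $g_i\in G$.
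\item[$(3)$] \emph{(\cite{PC})} A map $\Phi$ from a ball $\{u\in G^n:v(u)\geq\rho\}$ to itself with $v(\Phi u-\Phi u')>v(u-u')$ for $u\neq u'$ has a fixed point.
\item[$(4)$] \emph{(\cite{Neu})} If $S$ is a finitely generated $\Q$-subalgebra of $\cO_G$ and $u\in\oo_G^n$, substitution of $u$ defines an $S$-algebra homomorphism $S[[U_1,\dots,U_n]]\to\cO_G$.
\end{enumerate}
\end{Lem}

In particular, $\e(x)=\sum x^n/n!$ is defined on the maximal ideal of $k((t^\Gamma))$. A derivation $\delta$ of $k$ and an additive map $\mu:\Gamma\to\Q$ give a derivation
\[
\partial_{\delta,\mu}\Big(\sum a_\gamma t^\gamma\Big)=\sum\big(\delta a_\gamma+\mu(\gamma)a_\gamma\big)t^\gamma .
\]
It commutes with infinite sums, so $\partial_{\delta,\mu}\e(x)=\e(x)\,\partial_{\delta,\mu}x$.

\subsection{Exponential fields and Ax's theorem}

We write $\Omega_{L/F}$ for the space of K\"ahler differentials, whose dual is the space of $F$-derivations of $L$. We need Ax's theorem in the following known form (compare \cite[Section 6]{Kirby}).

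\begin{Lem}\label{ax}
Let $\mathcal D$ be a set of derivations of a field $L$, with common field of constants $F$. Let $x_1,\dots,x_n\in L$ be $\Q$-linearly independent modulo $F$, and let $y_i\in L^\times$ satisfy $\partial y_i=y_i\partial x_i$ for all $\partial\in\mathcal D$. Then the forms $dy_i/y_i-dx_i$ are $L$-linearly independent in $\Omega_{L/F}$.
\end{Lem}

\begin{proof}
We may enlarge $\mathcal D$ to the set of all $F$-derivations killing these forms. Let $V_0$ be the span of the forms and $V$ the span of the $dx_i,dy_i$. The matrix $(\partial x_i)_{\partial,i}$ has rank $r=\dim V/V_0$. By \cite[Theorem 3]{Ax}, $\dim V=\operatorname{trdeg}_FF(x,y)\geq n+r$. Hence $\dim V_0\geq n$.
\end{proof}

An \textit{exponential field} is a field $k$ with a homomorphism $\exp:(k,+)\to k^\times$. It has the \textit{Schanuel property} if $\operatorname{trdeg}\Q(\alpha,\exp\alpha)\geq n$ for every $\Q$-linearly independent $\alpha\in k^n$. For a ring $A$ and $X=(X_1,\dots,X_n)$, let $A[X,e^X]$ be the polynomial ring in the $2n$ indeterminates $X_i,e^{X_i}$, with the usual derivations $\partial/\partial X_i$.

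A \textit{Khovanskii system} for $\alpha\in k^r$ over $\beta\in k^m$ is a tuple $g\in\Z[W,X,e^W,e^X]^r$ such that $g(\beta,\alpha)=0$ and $\det(\partial g/\partial X)(\beta,\alpha)\neq0$. For $\mathcal B\subseteq k$, the set $\operatorname{ecl}(\mathcal B)$ consists of the entries of the tuples which have a Khovanskii system over a tuple from $\mathcal B$. Allowing iterated exponentials gives the same notion, as they can be removed with new unknowns.

\begin{Lem}\label{ecl}
\emph{(\cite[Theorem 1.1]{Kirby})} In every exponential field, $\operatorname{ecl}$ is a pregeometry.
\end{Lem}

\subsection{The theories $T_{an}$ and $T_{an}(\exp)$}

This subsection is used only in Section 6. Let $T_{an}$ be the theory of the real field with restricted analytic functions, in the language $L_{an}$. An \textit{analytic field} is a subfield of a model of $T_{an}$ which is also an $L_{an}$-substructure. We write $w$ for the natural valuation of an ordered field. If $F\subseteq M$ are models of $T_{an}$ and $a\in M$, then $F\langle a\rangle$ is the submodel they generate. It is the closure of $F(a)$ under field operations, restricted analytic functions and roots of positive elements \cite[Section 2]{DMM}. For a function $\exp$ on a convex subring of an analytic field, consider the condition
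\begin{enumerate}
\item[(A)] $\exp$ is a homomorphism from the additive group of the ring onto its group of positive units, it extends the restricted exponential of $L_{an}$ on $[-1,1]$, and $\exp x>x^n$ whenever $x>n^2$, for each $n\geq0$.
\end{enumerate}
Such a function is strictly increasing, and we call its inverse $\log$.

\begin{Lem}\label{an}
Let $F\subseteq M$ be models of $T_{an}$ and $a\in M$.
\begin{enumerate}
\item[$(1)$] \emph{(\cite{DD})} $T_{an}$ is o-minimal and eliminates quantifiers in $L_{an}\cup\{{}^{-1}\}$.
\item[$(2)$] \emph{(\cite[Section 4]{DMM})} $T_{an}$ together with \emph{(A)} for a total function axiomatizes $T_{an}(\exp)$, which is model complete and o-minimal.
\item[$(3)$] \emph{(\cite[3.4 and 3.7]{DMM})} $w(F\langle a\rangle^\times)$ is the divisible hull of $w(F(a)^\times)$. If it differs from $w(F^\times)$, then $w(a-c)\notin w(F^\times)$ for some $c\in F$. For any such $c$ it equals $w(F^\times)\oplus\Q w(a-c)$.
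\item[$(4)$] \emph{(\cite[Sections 2 and 5]{DL}; see also \cite[Section 5]{D97})} Let $V$ be a convex subring of $M$, and $C\subseteq F\cap V$ a submodel with $\res(C)=\res(F)$. If $a\in V$ and $\bar a\notin\res(F)$, then $C\langle a\rangle\subseteq V$ and $\res(F\langle a\rangle)=\res(C\langle a\rangle)$.
\item[$(5)$] \emph{(\cite[Section 2.1]{NSV})} An analytic field $E\subseteq M$ is henselian for every convex valuation, and its real closure $\tilde E$ in $M$ is again analytic, hence a model of $T_{an}$.
\end{enumerate}
\end{Lem}

\section{The theories $\To$ and $\TO$}

\begin{Def}
$\To$ is the theory of valued fields $K$ with a function $\e:\oo\to1+\oo$ such that:
\begin{enumerate}
\item[E1.] $\e(x+y)=\e(x)\e(y)$;
\item[E2.] $v\big(\e(x)-\sum_{i<n}x^i/i!\big)\geq nv(x)$, for each $n\geq1$;
\item[E3.] if $f\in\cO[X,e^X]^n$, with $X=(X_1,\dots,X_n)$, and $v(f(0))>2v(d)$ for $d=\det f'(0)$, then there is $u\in\oo^n$ with $f(u)=0$ and $v(u)\geq v(f(0))-v(d)$.
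\end{enumerate}
$\TO$ is the theory of valued fields with a homomorphism $\exp:\cO\to\cO^\times$ whose restriction $\e$ to $\oo$ satisfies E1--E3, so that $\exp$ induces an exponential on $k$, and such that:
\begin{enumerate}
\item[E4.] every zero in $k^n$ of a finite subset of $\Z[X,e^X]$ is the residue of a zero in $\cO^n$.
\end{enumerate}
Partial functions take the value $0$ outside their domains.
\end{Def}

These are recursive axiom schemes, and E3 implies that $K$ is henselian. From E1 and E2 we get, for $f\in\cO[X,e^X]$ and $u,u'\in\oo^n$,
\begin{equation}\label{taylor}
v\big(f(u)-f(u')-f'(0)(u-u')\big)\geq v(u-u')+\min\{v(u),v(u')\}.
\end{equation}
Indeed, this holds for constants, for $X_i$ and for $e^{X_i}$, and it passes to sums and products.

Let $f$ be as in E3, with $f(0)\neq0$, and put $\rho=v(f(0))-v(d)>v(d)$. The zeros of $f$ are the fixed points of the Newton map $\Phi(u)=u-f'(0)^{-1}f(u)$. We have $v(\Phi(0))\geq\rho$, and \eqref{taylor} gives
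\begin{equation}\label{contraction}
v(\Phi u-\Phi u')>v(u-u')\qquad\text{whenever } u\neq u' \text{ and } v(u),v(u')\geq\rho .
\end{equation}

\noindent\textbf{Example 1.} Every Hahn field $(k((t^\Gamma)),\e)$ is a model of $\To$, by \eqref{contraction} and Lemma \ref{standard}(3). If $k$ is an exponential field, put $\exp(\alpha+\epsilon)=\exp(\alpha)\e(\epsilon)$ for $\alpha\in k$ and $\epsilon\in\oo$. This gives a model of $\TO$, since $k$ is an exponential subfield of $\cO$.

\begin{Lem}\label{hensel}
Let $K\models\TO$ and $g\in\cO[X,e^X]^n$. Every nonsingular zero $\alpha\in k^n$ of the reduction of $g$ is the residue of exactly one zero of $g$ in $\cO^n$.
\end{Lem}

\begin{proof}
Choose $a$ with $\bar a=\alpha$ and put $f(X)=g(a+X)\in\cO[X,e^X]^n$. Then $\det f'(0)$ is a unit. So $f$ has a zero in $\oo^n$ by E3, and is injective on $\oo^n$ by \eqref{taylor}.
\end{proof}

\section{Relative model completeness of $\To$}

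In this section we consider models $(K,\e,\sigma)$ of $\To$ with a lift $\sigma$ in the language. Each of the sorts $k$ and $\Gamma$ may carry additional structure of its own, which we take to be relational. Unless stated otherwise, the model is $\kappa$-saturated, where $\kappa=(2^{\aleph_0})^+$.

Call a pair $(k_0,\Delta)$ \textit{admissible} if $k_0$ is a countable relatively algebraically closed subfield of $k$ and $\Delta$ is a pure subgroup of $\Gamma$ of finite rational rank. An admissible pair can be enlarged to contain any finite subset of $k\cup\Gamma$. A \textit{chart} on $(k_0,\Delta)$ is a field embedding
\[
\iota:k_0((t^\Delta))\to K
\]
which preserves $v$ and $\e$ and agrees with $\sigma$ on $k_0$. Its domain has cardinality less than $\kappa$.

A \textit{section} on $\Delta$ is a homomorphism $s:\Delta\to K^\times$ with $v(s\gamma)=\gamma$. The section of a chart $\iota$ is $\gamma\mapsto\iota(t^\gamma)$. By saturation, a section on $\Delta$ extends to any larger countable subgroup of $\Gamma$, because a subgroup finitely generated over $\Delta$ has the form $\Delta\oplus\Z^n$. The main step is to show

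\begin{Prop}\label{extension}
Let $\iota$ be a chart on $(k_0,\Delta)$, let $(k_1,\Delta_1)$ be an admissible pair containing $(k_0,\Delta)$, and let $s$ be a section on $\Delta_1$ extending the section of $\iota$. Then $\iota$ extends to a chart on $(k_1,\Delta_1)$ with section $s$.
\end{Prop}

\subsection{Extension of charts}

We argue by induction on the rational rank of $\Delta_1$. If $\Delta_1=0$, take $\sigma|_{k_1}$. Assume now $\Delta_1\neq0$ and put
\[
F=k_0((t^\Delta)),\qquad F_1=k_1((t^{\Delta_1})),\qquad B=F(k_1,t^{\Delta_1}),\qquad \pp=\{x\in K:v(x)>\Delta_1\}.
\]
Then $\pp$ is a prime ideal of $\cO$, and it is the maximal ideal of $\cO_\pp$. The first lemma gives a chart modulo $\pp$, and the next two serve to correct it.

\begin{Lem}\label{approx}
There is a field embedding $j:F_1\to K$ which preserves $v$, extends $\iota$ and $\sigma|_{k_1}$, sends $t^\gamma$ to $s(\gamma)$, and satisfies $\e(jx)-j\e(x)\in\pp$ for all $x\in\oo_{F_1}$.
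\end{Lem}

\begin{proof}
Let $\Lambda$ be the largest proper convex subgroup of $\Delta_1$, and put $G=k_0((t^{\Delta\cap\Lambda}))$ and $H=k_1((t^\Lambda))$. Both $\Lambda$ and $\Delta\cap\Lambda$ are pure in $\Gamma$. By induction, $\iota|_G$ extends to a chart $\eta:H\to K$ with section $s|_\Lambda$.

Consider a finite formal sum of products $fht^\gamma$ with $f\in F$, $h\in H$ and $\gamma\in\Delta_1$. It can be evaluated in $F_1$, and also in $K$ by means of $\iota$, $\eta$ and $s$. These maps are compatible on $G$, on $t^\Delta$ and on $t^\Lambda$. So, without changing either evaluation, we can rewrite the sum as
\[
\sum_{\gamma,i}f_{\gamma i}h_it^\gamma ,
\]
where the $\gamma$ lie in distinct cosets of $\Delta+\Lambda$ and $(h_i)$ is a valuation basis of a $G$-subspace of $H$. After scaling by monomials of $G$, we may assume that values $v(h_i)$ which are congruent modulo $\Delta\cap\Lambda$ are equal.

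Two nonzero terms of equal valuation now have the same $\gamma$ and the same $v(h_i)$. The $h_i$ of a given valuation have leading coefficients which are linearly independent over $k_0$. Thus leading terms do not cancel in $F_1$. Nor do they cancel in $K$, where the leading coefficient of $x$ means the residue of $x/s(vx)$. Both evaluations therefore have valuation $\min\{v(f_{\gamma i})+v(h_i)+\gamma\}$.

It follows that $\iota$, $\eta$ and $s$ combine to a $v$-preserving embedding of $F(H,t^{\Delta_1})$. As $F_1$ is an immediate extension of this field, Lemma \ref{standard}(1) extends the embedding to $j:F_1\to K$.

Write $x\in\oo_{F_1}$ as $h+\epsilon$ with $h\in\oo_H$ and $v(\epsilon)>\Lambda$. Then $\e(jh)=j\e(h)$, since $\eta$ is a chart. By E2 in $K$ and in $F_1$, we have $v(\e(j\epsilon)-j\e(\epsilon))\geq nv(\epsilon)$ for all $n$. If $\epsilon\neq0$, these multiples are cofinal in $\Delta_1$, so $\e(j\epsilon)-j\e(\epsilon)\in\pp$. Now apply E1.
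\end{proof}

\begin{Lem}\label{independent}
If $x_1,\dots,x_n\in\oo_{F_1}$ are $\Q$-linearly independent modulo $\oo_F$, then the forms $\omega_i=d\e(x_i)/\e(x_i)-dx_i$ are linearly independent in $\Omega_{F_1/B}$.
\end{Lem}

\begin{proof}
Let $\mathcal D$ consist of the derivations $\partial_{\delta,\mu}$ of $F_1$ with $\delta|_{k_0}=0$ and $\mu|_\Delta=0$. They kill the $\omega_i$. Their common field of constants is $F$, because $k_0$ is relatively algebraically closed in $k_1$ and $\Delta$ is pure in $\Delta_1$. By Lemma \ref{ax}, the $\omega_i$ are independent in $\Omega_{F_1/F}$.

Let $Z$ consist of a transcendence basis of $k_1$ over $k_0$ and of monomials whose exponents give a basis of $\Q\otimes(\Delta_1/\Delta)$. Then $B$ is algebraic over $F(Z)$. So a relation $\sum f_i\omega_i=0$ in $\Omega_{F_1/B}$ gives a relation $\sum f_i\omega_i=\sum_{z\in Z}g_z\,dz$ in $\Omega_{F_1/F}$. For each $z\in Z$, some member of $\mathcal D$ is nonzero at $z$ and kills the rest of $Z$. Applying it gives $g_z=0$. Hence all $f_i$ are zero.
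\end{proof}

The next lemma needs neither saturation nor the lift.

\begin{Lem}\label{correction}
Let $K\models\To$, let $\mathfrak q$ be a prime ideal of $\cO$, and let $L_0\subseteq L$ be subfields of $\cO_{\mathfrak q}$. For $i=1,\dots,n$, let $x_i\in L$, $y_i\in L^\times$ and $c_i\in1+\mathfrak q$. Assume that the forms $dy_i/y_i-dx_i$ are linearly independent in $\Omega_{L/L_0}$. Then, for every finitely generated $L_0$-algebra $A\subseteq L$ containing the $x_i$ and $y_i$, there is an $L_0$-algebra homomorphism $\theta:A\to\cO_{\mathfrak q}$ with
\[
\theta a-a\in\mathfrak q\quad(a\in A),\qquad \theta y_i=c_i\,y_i\,\e(\theta x_i-x_i).
\]
\end{Lem}

\begin{proof}
Write $A=L_0[z]$, where $z=(x,y,\dots)$ has length $N$, and let $P$ be the ideal of $z$ over $L_0$. By generic smoothness, there are $g_1,\dots,g_r\in P$ with linearly independent gradients at $z$, and a polynomial $h\notin P$, such that $hP\subseteq(g_1,\dots,g_r)$.

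Let $(\varepsilon_l)$ be the standard basis of $L^N$. The linear map $L^N\to\Omega_{L/L_0}$ given by $\varepsilon_l\mapsto dz_l$ kills those gradients, and sends the vectors $\varepsilon_{n+i}-y_i\varepsilon_i$ to independent forms. So the gradients and these $n$ vectors are jointly independent. Complete them to a basis by vectors $\varepsilon_l$ with $l\in I$, and consider the square system
\[
g_m(z+U)=0\ \ (m\leq r),\qquad y_i+U_{n+i}-c_iy_ie^{U_i}=0\ \ (i\leq n),\qquad U_l=0\ \ (l\in I).
\]
Its coefficients lie in $\cO_{\mathfrak q}$ and its value at $0$ lies in $\mathfrak q^N$. Its Jacobian determinant at $0$ is congruent modulo $\mathfrak q$ to an element of $L^\times$, so it is not in $\mathfrak q$.

Multiply the equations by an element of $\cO\setminus\mathfrak q$ to bring the coefficients into $\cO$. Since $\mathfrak q$ is prime, E3 applies and gives a solution $u$ with entries in $\mathfrak q$. As $h(z+u)\equiv h(z)\not\equiv0$ modulo $\mathfrak q$, the point $z+u$ is a zero of $P$. Put $\theta z=z+u$.
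\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
Take $j$ from Lemma \ref{approx}. It suffices to find a ring homomorphism $\iota_1:F_1\to K$ which agrees with $j$ on $B$, is congruent to $j$ modulo $\pp$, and commutes with $\e$. Indeed, the congruence forces $\iota_1$ to preserve $v$. These requirements form a partial type in fewer than $\kappa$ variables and parameters, so it is enough to satisfy finitely many of them.

Suppose that they involve a finite set $S\subseteq F_1$ and require commutation with $\e$ at $a_1,\dots,a_m\in\oo_{F_1}$. The classes of the $a_l$ generate a free abelian subgroup of the $\Q$-vector space $\oo_{F_1}/\oo_F$. Let $x_1,\dots,x_n\in\oo_{F_1}$ represent a basis of it, and put $y_i=\e(x_i)$. By Lemma \ref{independent}, we may apply Lemma \ref{correction} to $\mathfrak q=\pp$, the fields $jB\subseteq jF_1$, the elements $jx_i$, $jy_i$, $c_i=\e(jx_i)/jy_i$, and $A=j(B[S,x,y^{\pm1}])$.

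The map $\theta j$ agrees with $j$ on $B$ and is congruent to $j$ modulo $\pp$. Moreover,
\[
\theta j(y_i)=\e(jx_i)\,\e(\theta jx_i-jx_i)=\e(\theta jx_i).
\]
On $\oo_F$ the map $\theta j$ equals $\iota$, and so commutes with $\e$. By E1 it commutes with $\e$ on $\oo_F+\sum\Z x_i$, which contains the $a_l$.
\end{proof}

\subsection{Back and forth}

\begin{Lem}\label{capture}
Let $\iota$ be a chart on $(k_0,\Delta)$ and $a\in K^\times$.
\begin{enumerate}
\item[$(1)$] Suppose $\gamma=v(a)\notin\Delta$, and let $\Delta_1$ be the pure hull of $\Delta+\Z\gamma$ in $\Gamma$. There are $k_1$ and $\alpha\in k_1$ such that, for every $u\in1+\oo$, the chart $\iota$ extends to a chart on $(k_1,\Delta_1)$ sending $\alpha t^\gamma$ to $au$.
\item[$(2)$] In any case, $\iota$ extends to a chart whose image contains $a$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Extend the section of $\iota$ to a section $s$ on $\Delta_1$. Let $\alpha$ be the residue of $a/s(\gamma)$, and let $k_1$ be the relative algebraic closure of $k_0(\alpha)$ in $k$. Then $au=\sigma(\alpha)s(\gamma)u'$ with $u'\in1+\oo$. Since $\gamma$ has infinite order modulo $\Delta$ and $1+\oo$ is divisible, there is a homomorphism $\chi:\Delta_1/\Delta\to1+\oo$ with $\chi(\gamma)=u'$. Apply Proposition \ref{extension} to the section $s\chi$.

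(2) Suppose not. We build an increasing chain of charts $\iota_\xi$ on pairs $(k_\xi,\Delta)$, for $\xi<\omega_1$, starting from $\iota$. Given $\iota_\xi$, choose $b$ in its image with $\gamma_\xi=v(a-b)$ maximal, by Lemma \ref{standard}(2). By (1), applied to $a-b$, we must have $\gamma_\xi\in\Delta$. Let $k_{\xi+1}$ contain $k_\xi$ and the residue of $(a-b)/\iota(t^{\gamma_\xi})$, and extend $\iota_\xi$ by Proposition \ref{extension}. Then $\gamma_{\xi+1}>\gamma_\xi$.

At a limit $\lambda$, put $k_\lambda=\bigcup_{\xi<\lambda}k_\xi$. Each $\iota_\xi$ with $\xi<\lambda$ extends to a chart on $(k_\lambda,\Delta)$, so by saturation one such chart extends them all. We obtain a strictly increasing $\omega_1$-sequence in the countable group $\Delta$, which is impossible.
\end{proof}

Let $K$ and $K'$ be two $\kappa$-saturated models, with charts $\iota$ on $(k_0,\Delta)$ and $\iota'$ on $(k_0',\Delta')$. Suppose that we have bijections $k_0\to k_0'$ and $\Delta\to\Delta'$ which are partial elementary maps from $k$ to $k'$ and from $\Gamma$ to $\Gamma'$. They induce an isomorphism $\phi$ of the two Hahn fields. We call $\iota'\phi\iota^{-1}$, together with the two bijections, a \textit{match}. It is an isomorphism between substructures of $K$ and $K'$.

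\begin{Lem}\label{match}
Every match is a partial elementary map.
\end{Lem}

\begin{proof}
We check that the matches form a back and forth system. Given an element of any sort of $K$, Proposition \ref{extension} and Lemma \ref{capture} extend $\iota$ to a chart on a pair $(k_1,\Delta_1)$ whose substructure contains that element. By saturation, the two bijections extend to partial elementary maps on $k_1$ and $\Delta_1$. Their images form an admissible pair, since elementary maps preserve divisibility and the number of roots of a polynomial. Proposition \ref{extension} extends $\iota'$ to that pair. The other direction is symmetric.
\end{proof}

\begin{Thm}\label{core}
Let $(K,\e,\sigma)$ and $(K',\e,\sigma')$ be arbitrary models of $\To$ with lifts, possibly with additional structure on the residue fields and on the value groups.
\begin{enumerate}
\item[$(1)$] If $k\equiv k'$ and $\Gamma\equiv\Gamma'$, then $(K,\e,\sigma)\equiv(K',\e,\sigma')$.
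\item[$(2)$] If $(K,\e,\sigma)\subseteq(K',\e,\sigma')$, $k\preceq k'$ and $\Gamma\preceq\Gamma'$, then the extension is elementary.
\item[$(3)$] Every subset of $k^m\times\Gamma^n$ definable with parameters in $(K,\e,\sigma)$ is a finite union of products of a set definable in $k$ and a set definable in $\Gamma$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that the models are $\kappa$-saturated; in (2) we take a saturated elementary extension of the pair.

For (1), an elementary map on the field of algebraic numbers of $k$ gives a match with $\Delta=0$.

For (2), any finite tuple of $K$ lies in the substructure given by a chart of $K$. This is also a chart of $K'$, because $k$ is relatively algebraically closed in $k'$ and $\Gamma$ is pure in $\Gamma'$. So the identity of that substructure is a match from $K$ to $K'$.

For (3), take a chart on a pair $(k_0,\Delta)$ whose substructure contains the parameters. Suppose that $\alpha,\alpha'\in k^m$ have the same type over $k_0$ in $k$, and that $\gamma,\gamma'\in\Gamma^n$ have the same type over $\Delta$ in $\Gamma$. As in Lemma \ref{match}, the identity of the substructure extends to a match sending $(\alpha,\gamma)$ to $(\alpha',\gamma')$. The assertion follows by compactness.
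\end{proof}

Every model is henselian and so has a lift. Since the axioms are recursive, we obtain

\begin{Cor}\label{hahn}
Every model of $\To$ is elementarily equivalent to $(k((t^\Gamma)),\e)$, and it is decidable if and only if the field $k$ and the ordered group $\Gamma$ are. In particular, $(\R((t)),\cO,\e)$ and $(\mathbb C((t)),\cO,\e)$ are decidable.
\end{Cor}

\section{Completeness, model completeness, decidability}

We now turn to $\TO$. If a lift $\sigma$ commutes with $\exp$, then
\begin{equation}\label{define}
\exp x=\sigma(\exp\bar x)\,\e(x-\sigma\bar x)\qquad(x\in\cO).
\end{equation}
So $\exp$ is definable in $(K,\e,\sigma)$ when the exponential of $k$ is taken as additional structure. We need such lifts, and we need to choose them compatibly in an extension of models. The claim in the next proof adapts Wilkie's desingularization argument \cite[Section 4]{Wil}.

\begin{Prop}\label{lift}
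Let $K\models\TO$, let $\mathcal B$ be an $\operatorname{ecl}$-basis of $k$, and choose $b_\beta\in\cO$ with residue $\beta$ for each $\beta\in\mathcal B$. There is a unique lift $\sigma$ which commutes with $\exp$ and satisfies $\sigma\beta=b_\beta$ for all $\beta\in\mathcal B$.
\end{Prop}

\begin{proof}
Let $g(W,X)$ be a Khovanskii system for $\alpha\in k^r$ over a tuple $\beta$ of $m$ distinct elements of $\mathcal B$, and let $b$ be the tuple of their representatives. By Lemma \ref{hensel}, there is a unique $a\in\cO^r$ with $\bar a=\alpha$ and $g(b,a)=0$. Let $R=\Z[W,X,e^W,e^X]$, and let $I\subseteq R$ be the ideal of the elements vanishing at $(\beta,\alpha)$.

\medskip
\textbf{Claim.} Every element of $I$ vanishes at $(b,a)$.
\medskip

Put $J=\det(\partial g/\partial X)$. For $i\leq m$, there is a unique derivation
\[
D_i=\partial/\partial W_i+\textstyle\sum_l h_{il}\,\partial/\partial X_l,\qquad h_{il}\in R[1/J],
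\]
with $D_ig=0$. For $f\in I$, the Jacobian determinant of $(g,f)$ with respect to $(X,W_i)$ is $JD_if$. It vanishes at $(\beta,\alpha)$, since otherwise $\beta_i$ would be in the closure of the other entries of $\beta$. Hence the ideal $IR[1/J]$, which is the kernel of evaluation at $(\beta,\alpha)$, is stable under every $D_i$.

Put $N=m+r$ and regard the elements of $R$ as polynomials in $2N$ variables. We show that the following holds in $K$, with products taken entrywise:
\begin{enumerate}
\item[$(*)$] If $(p,q)\in\cO^{2N}$ is a zero of $I$ with $J(p,q)\in\cO^\times$, and $u\in\oo^N$ satisfies $g(p+u,q\e(u))=0$, then $(p+u,q\e(u))$ is a zero of $I$.
\end{enumerate}
As $I$ is finitely generated, $(*)$ is a first order sentence about $(K,\e)$. By Corollary \ref{hahn}, it suffices to check it in a Hahn field. There, let $S=\Q[p,q,J(p,q)^{-1}]$. The homomorphism
\[
R[1/J]\to S[[U_1,\dots,U_N]],\qquad f\mapsto\hat f=f(p+U,qe^U),
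\]
commutes with partial derivatives. The series $U_1,\dots,U_m,\hat g_1,\dots,\hat g_r$ have no constant term and have invertible Jacobian. So they form a system of coordinates of $S[[U]]$, in which $D_i$ becomes the $i$th partial derivative. For $f\in I$, all the series $D_1^{n_1}\cdots D_m^{n_m}\hat f$ have constant term zero. Therefore $\hat f\in(\hat g_1,\dots,\hat g_r)$. Substituting $u$, as Lemma \ref{standard}(4) allows, proves $(*)$.

By E4, there is $p\in\cO^N$ with residue $(\beta,\alpha)$ such that $(p,\exp p)$ is a zero of $I$. The claim follows from $(*)$ with $q=\exp p$ and $u=(b,a)-p$.

\medskip
Every element of $k$ is an entry $\alpha_l$ of a tuple $\alpha$ as above, and any lift with the required properties must send it to $a_l$. Define $\sigma$ in this way. Finitely many Khovanskii systems over $\mathcal B$ can be joined into one by using disjoint unknowns $X$. The claim, applied to $X_1-X_2$, then shows that $\sigma$ is well defined. Applied to
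\[
X_1-1,\qquad X_1+X_2-X_3,\qquad X_1X_2-X_3,\qquad e^{X_1}-X_2,\qquad X_1-W_1,
\]
it shows that $\sigma$ has the required properties.
\end{proof}

\begin{Thm}\label{main}
Let $K$ and $K'$ be models of $\TO$.
\begin{enumerate}
\item[$(1)$] $K\equiv K'$ if and only if $(k,\exp)\equiv(k',\exp)$ and $\Gamma\equiv\Gamma'$. In particular, $K\equiv(k((t^\Gamma)),\cO,\exp)$.
\item[$(2)$] If $K\subseteq K'$, then $K\preceq K'$ if and only if $(k,\exp)\preceq(k',\exp)$ and $\Gamma\preceq\Gamma'$.
\item[$(3)$] Every definable subset of $k^m\times\Gamma^n$ is a finite union of products of a set definable in $(k,\exp)$ and a set definable in $\Gamma$.
\item[$(4)$] $K$ is decidable if and only if $(k,\exp)$ and $\Gamma$ are.
\end{enumerate}
\end{Thm}

\begin{proof}
The conditions in (1), (2) and (4) are clearly necessary. Parts (1) and (3) follow from Theorem \ref{core}, Proposition \ref{lift} and \eqref{define}. Part (4) follows from (1), since $\TO$ is recursively axiomatized.

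For (2), choose an $\operatorname{ecl}$-basis $\mathcal B$ of $k$, with representatives in $K$. Dependence is witnessed by an existential formula, so $\mathcal B$ remains independent in $k'$. By Lemma \ref{ecl} it extends to a basis of $k'$; choose representatives in $K'$ for the new elements. Let $\sigma$ and $\sigma'$ be the lifts given by Proposition \ref{lift}. By the uniqueness in Lemma \ref{hensel}, applied in $K'$, the lift $\sigma'$ extends $\sigma$. Now use Theorem \ref{core}(2) and \eqref{define}.
\end{proof}

\noindent\textbf{Example 2.} We have $(\R((t^\Gamma)),\cO,\exp)\equiv(\R((t^{\Gamma'})),\cO,\exp)$ if and only if $\Gamma\equiv\Gamma'$, and the same holds over $(\mathbb C,\exp)$. Since $(\R,\exp)$ is model complete \cite{Wil}, so is $(\R((t^\Q)),\cO,\exp)$, without restricted analytic functions. The exponential ring $\R[[t]]$ is decidable if and only if $(\R,\exp)$ is.

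\medskip
We can say exactly when E4 is needed.

\begin{Thm}\label{schanuel}
Let $k$ be an exponential field and $\Gamma\neq0$. Then E4 follows from the other axioms of $\TO$, for valued fields with exponential residue field $k$ and value group $\Gamma$, if and only if $k$ has the Schanuel property.
\end{Thm}

\begin{proof}
Write $\omega_\alpha=d(\exp\alpha)/\exp\alpha-d\alpha$. This is additive in $\alpha$, hence $\Q$-linear.

Assume the Schanuel property. We first show that $\Q$-linearly independent $\alpha_1,\dots,\alpha_n$ have independent forms $\omega_{\alpha_i}$ in $\Omega_{k/\Q}$. Take a counterexample with $n$ minimal. Let $F$ be the common field of constants of the derivations of $k$ which kill these forms. After a $\Q$-linear change, $\alpha_1,\dots,\alpha_m$ lie in $F$ and the others are independent modulo $F$. Then $\exp\alpha_i\in F$ for $i\leq m$.

If $m=n$, all the $d\alpha_i$ and $d(\exp\alpha_i)$ lie in the span of the forms, so $\operatorname{trdeg}\Q(\alpha,\exp\alpha)<n$, contrary to the assumption. If $m<n$, the first $m$ forms are independent by minimality. They vanish in $\Omega_{k/F}$, where the others are independent by Lemma \ref{ax}. So all $n$ forms are independent, again a contradiction.

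Now let $\alpha$ be a zero in $k$ of a finite subset of $\Z[X,e^X]$. Let $x_1,\dots,x_n$ be a basis of the group generated by its entries, and let $\sigma$ be any lift. Apply Lemma \ref{correction} to $\mathfrak q=\oo$, the fields $\Q\subseteq\sigma k$, the elements $\sigma x_i$, $\sigma(\exp x_i)$, $c_i=\exp(\sigma x_i)/\sigma(\exp x_i)$, and $A=\sigma(\Q[x,\exp(\pm x)])$. We get $\theta\sigma(\exp x_i)=\exp(\theta\sigma x_i)$. So $\theta\sigma\alpha$ is a zero with residue $\alpha$, and E4 holds.

Conversely, suppose that $\alpha\in k^n$ is $\Q$-linearly independent and that $k_0=\Q(\alpha,\exp\alpha)$ has transcendence degree less than $n$. There is a relation $\sum c_i\omega_{\alpha_i}=0$ in $\Omega_{k_0/\Q}$, say with $c_1\neq0$. Choose $\gamma>0$ in $\Gamma$ and an additive map $\lambda:k\to\Q$ with $\lambda\alpha_1=1$ and $\lambda\alpha_i=0$ for $i>1$. On the valuation ring of $k((t^\Gamma))$, put
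\[
\exp^*x=\exp(x)\,\e\big(\lambda(\bar x)t^\gamma\big).
\]
This homomorphism restricts to $\e$ on $\oo$ and induces the given exponential on $k$.

Suppose that it satisfies E4. Applying E4 to generators of the ideal of $\alpha$ in $\Z[X,e^X]$, we get an embedding $\theta:k_0\to\cO$ with $\overline{\theta\alpha_i}=\alpha_i$ and $\theta(\exp\alpha_i)=\exp^*(\theta\alpha_i)$. Let $\partial=\partial_{0,\mu}$, where $\mu(\gamma)=1$. Then
\[
\partial(\exp^*x)/\exp^*x-\partial x=\lambda(\bar x)t^\gamma .
\]
Applying the derivation $\partial\circ\theta$ to the relation gives $\theta(c_1)t^\gamma=0$, which is false.
\end{proof}

\section{Quantifier elimination with restricted analytic functions}

\begin{Def}
$\Tm$ is the theory of the structures $(K,\cO,\exp)$ in which $K$ is an analytic field, $\cO$ is a convex subring, and $\exp:\cO\to\cO$ satisfies (A). Its language has a field sort with $L_{an}$, $\cO$, ${}^{-1}$, $\exp$ and $\log$, a sort for the ordered value group, and the map $v$.
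\end{Def}

Every $\R((t^\Gamma))$ is a model. The models of the theory $\Tan$ of \cite{AC} are the real closed models with $\cO\neq K$. In any model, positive units have roots of all orders, because $\exp$ maps onto them.

By a \textit{coefficient field} of $K$ we mean a maximal member of the family of $L_{an}$-substructures $C\subseteq\cO$ which are models of $T_{an}$ and are closed under $\log$. The family contains $\R$, and by Zorn's lemma every member lies in a coefficient field. The next proof follows the construction of $\log$-closed extensions in \cite[Section 4]{DMM} and \cite[Section 4]{AC}.

\begin{Lem}\label{coefficient}
If $C$ is a coefficient field of $K$, then $C$ is closed under $\exp$, $(C,\exp)\models T_{an}(\exp)$, and $\res(C)=k$.
\end{Lem}

\begin{proof}
Call $a\in\cO$ \textit{new} over a $T_{an}$-model $C_1\subseteq\cO$ if $\bar a\notin\res(C_1)$. A unit $a$ with $w(a)\notin w(C_1^\times)$ is new. If $a$ is new, then $C_1\langle a\rangle$, computed in $\tilde K$, lies in the convex hull of $\cO$ by Lemma \ref{an}(4). It then lies in $\cO$, as $K$ contains the roots of its positive units.

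On each interval $[-n,n]$ the function $\exp$ is given by an $L_{an}$-term. So $C_1$ is closed under $\exp$ of finite elements, and under $\log$ of positive elements $u$ with $w(u)=0$. This gives the following principle:
\begin{enumerate}
\item[(P)] Let $C\subseteq C_1\subseteq\cO$, and suppose that $w(C_1^\times)$ is spanned over $\Q$ by $w(C^\times)$ and the values of positive elements $y\in C_1$ with $\log y\in C_1$. Then $C_1=C$.
\end{enumerate}
Indeed, a positive element of $C_1$ has the form $cu\prod y_i^{q_i}$ with $c\in C^{>0}$ and $w(u)=0$. So $C_1$ is closed under $\log$, and maximality applies.

Let $x\in C$ and $y=\exp x$. If $w(y)\notin w(C^\times)$, then $y$ is new and $C\langle y\rangle$ contradicts (P), by Lemma \ref{an}(3). So $w(y)=w(c)$ for some $c\in C^{>0}$. Then $x-\log c$ is finite, and $y=c\exp(x-\log c)\in C$. By Lemma \ref{an}(2), $(C,\exp)\models T_{an}(\exp)$.

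For every $a$ new over $C$, (P) and Lemma \ref{an}(3) give $c\in C$ with $w(a-c)\notin w(C^\times)$. Suppose that $\res(C)\neq k$. Taking $|a-c|^{\pm1}$, we get a positive unit $x_0$ with $w(x_0)<0$ and $w(x_0)\notin w(C^\times)$. Given $x_n$ with these properties, $\log x_n$ is new, since $C$ is closed under $\exp$. Choose $c_n\in C$ such that the unit $x_{n+1}=|\log x_n-c_n|$ has $w(x_{n+1})\notin w(C^\times)$. Then
\[
w(x_n)<w(\log x_n)\leq w(x_{n+1})<0.
\]
The first inequality follows from (A). If the second failed, we would have $w(x_{n+1})=w(c_n)$. If the third failed, we would have $w(x_n)=w(\exp c_n)$.

The $w(x_n)$ are linearly independent over $w(C^\times)$. Otherwise $x_m=cu\prod_{i>m}x_i^{q_i}$ for some $m$, with $c\in C^{>0}$ and $w(u)=0$. Taking logarithms gives
\[
\pm x_{m+1}+c_m-\log c=\log u+\sum_{i>m}q_i\log x_i .
\]
The right side has natural valuation greater than $w(x_{m+1})$, which forces $w(x_{m+1})\in w(C^\times)$, a contradiction. By induction and Lemma \ref{an}(3), each $x_n$ is therefore new over $C\langle x_0,\dots,x_{n-1}\rangle$. The union of these fields contradicts (P).
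\end{proof}

\begin{Thm}\label{qe}
In $\Tm$, every formula is equivalent to one without quantifiers over the field sort.
\end{Thm}

\begin{proof}
Add to the value group sort a symbol for each of its $0$-definable relations as an ordered group, and use the embedding test. The field sort of a substructure of a model is again a model. So we are given models $E\subseteq K$, a $|K|^+$-saturated model $K^*$, an embedding $\varphi:E\to K^*$ and, by saturation, an elementary embedding $\tau:\Gamma\to\Gamma^*$ extending the given map on the value group sort. Thus $v\varphi=\tau v$, and we must extend $\varphi$ to $K$ so that this identity still holds.

Extend the convex valuations to $\tilde K$ and $\tilde K^*$, and extend $\tau$ to divisible hulls. Call an ordered field embedding $\phi$ of a subfield of $\tilde K$ into $\tilde K^*$ \textit{good} if $v\phi=\tau v$.

\medskip
\textbf{Claim.} Let $F\subseteq K$ be analytic, $a\in K$, and let $\phi:F(a)\to K^*$ be good and an $L_{an}$-embedding on $F$. Then $\phi$ extends to a good $L_{an}$-embedding $\tilde F\langle a\rangle\to\tilde K^*$.
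\medskip

Extend $\phi$ to the real closure of $F(a)$. On $\tilde F$ this is an $L_{an}$-embedding, by Lemma \ref{an}(1) and (5), and $\phi a$ realizes the image of the cut of $a$ over $\tilde F$. By o-minimality, $\phi$ extends to an $L_{an}$-embedding of $\tilde F\langle a\rangle$. By Lemma \ref{an}(3), every nonzero element of that field has a positive power in the archimedean class of an element of $F(a)$. Since $\phi$ preserves archimedean equivalence, it is good. This proves the claim.

\medskip
\textit{The residue field.} Choose coefficient fields $C_0$ of $E$, $C\supseteq C_0$ of $K$, and $C^*\supseteq\varphi C_0$ of $K^*$. The structure $(C^*,\exp)$ is o-minimal, its order is isomorphic to that of $k^*$, and its language has cardinality at most $|K|$. Hence it is $|K|^+$-saturated. By model completeness, $\varphi|_{C_0}$ extends to an embedding $\psi:(C,\exp)\to(C^*,\exp)$.

By Zorn's lemma, take a maximal $T_{an}$-model $C_1$ with $C_0\subseteq C_1\subseteq C$ and the following two properties: the analytic field $F$ generated by $E\cup C_1$ has residue field $\res(C_1)$, and $\varphi\cup\psi|_{C_1}$ extends to a good $L_{an}$-embedding $F\to K^*$.

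Suppose that $c\in C\setminus C_1$. A nonzero polynomial over $F$ can be written as $f\cdot(P+Q)$, where $f\in F^\times$, $0\neq P\in C_1[X]$, and $Q$ has coefficients in $\oo$. Its value at $c$ has the sign and valuation of $fP(c)$, and likewise for its image at $\psi c$. So $c\mapsto\psi c$ gives a good extension to $F(c)$. The claim extends it to $\tilde F\langle c\rangle$, and the extension agrees with $\psi$ on $C_1\langle c\rangle$. By Lemma \ref{an}(4), $C_1\langle c\rangle$ contradicts maximality. Thus $C_1=C$.

\medskip
\textit{The value group.} Now take a maximal good $L_{an}$-embedding $\phi:F\to K^*$ of an analytic subfield of $K$ which extends $\varphi\cup\psi$. Suppose that $\gamma\in\Gamma\setminus v(F^\times)$, and let $n\leq\infty$ be its order modulo $v(F^\times)$. If $n=\infty$, choose positive $a\in K$ and $a^*\in K^*$ of values $\gamma$ and $\tau\gamma$. If $n<\infty$, choose $b\in F^{>0}$ of value $n\gamma$. Since positive units have roots, $b$ and $\phi b$ have positive $n$th roots $a\in K$ and $a^*\in K^*$.

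In both cases the nonzero terms of a finite sum $\sum_{i<n}f_ia^i$, with $f_i\in F$, have distinct valuations. So $a\mapsto a^*$ gives a good extension to $F(a)$. By the claim it extends to the analytic field generated by $F(a)$, which it maps into $K^*$. This contradicts maximality.

\medskip
\textit{The immediate extension.} It follows that $K$ is an immediate extension of $F$. By Lemma \ref{standard}(1), $\phi$ extends to a valued field embedding $K\to K^*$. This embedding is good, because $K^\times=F^\times(1+\oo)$. Restricting it to $F(a)$ for $a\in K$, and using the claim and maximality, we find that $F=K$.

Finally, $\phi$ preserves $\exp$ on $C$ and on $\oo$, hence on $\cO=C+\oo$. So it also preserves $\log$.
\end{proof}

All models contain the substructure $\R$ with trivial value group. Hence:

\begin{Cor}
Two models of $\Tm$ are elementarily equivalent if and only if their value groups are. An extension of models is elementary if and only if the extension of value groups is.
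\end{Cor}

Nontrivial divisible ordered abelian groups eliminate quantifiers, and an inequality $v(x)\leq v(y)$ with $x\neq0$ says that $y/x\in\cO$. Thus Theorem \ref{qe} contains the quantifier elimination of \cite{AC}, and shows that the symbols for roots are not needed there.

\section{Final observations}

Theorem \ref{core} also applies to exponentials on bounded domains, once we pass to a suitable valuation. Let $p$ be a prime, let $q=p$ if $p$ is odd and $q=4$ if $p=2$, and put $E_p(x)=\exp(qx)$ for $x\in\Z_p$.

\begin{Thm}
The theory of $(\Z_p,+,\cdot,0,1,E_p)$ is model complete.
\end{Thm}

\begin{proof}
Let $A$ be a model, with fraction field $K$. The valuation ring $\cO=A[1/p]$ has maximal ideal $\oo=\bigcap_np^nA$ and residue characteristic zero. Put $\e(x)=E_p(x/q)$ for $x\in\oo$. Then E1 is clear, and E2 transfers from $\Z_p$, because all $q^i/i!$ lie in $\Z_p$. For E3, replace $f(X)$ by $p^Nf(qX)$, which for large $N$ is a tuple of polynomials in $X$ and $E_p(X)$ over $A$. As $p\in\cO^\times$, this changes none of the valuations in E3. Newton's lemma for such systems of a given size and degree is a first order property of $\Z_p$, and it gives the required zero. So $(K,\e)\models\To$.

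By Robinson's test, it suffices to show that $A$ is existentially closed in every model $A'\supseteq A$. We may assume that the pair is $\aleph_1$-saturated. The maximal ideals of $A$ and $A'$ are generated by $p$, so $A'\cap K=A$, and $K\subseteq K'$ is an extension of valued fields. By saturation, $A/\oo=\Z_p=A'/\oo'$. Thus the two residue fields coincide, and a lift for $K$ is a lift for $K'$. Both value groups are nontrivial and divisible, being quotients of nonstandard $\Z$-groups by $\Z$. By Theorem \ref{core}(2), $(K,\e)\preceq(K',\e)$.

An existential sentence over $A$ can be written as $\exists x\,\vartheta(x,E_p(x))$, with $\vartheta$ a quantifier free ring formula. A witness in $A'$ has the form $c+u$, with $c$ from $A$ and $u$ from $\oo'$. So $K'$ satisfies
\[
\exists u\in\oo^n\ \vartheta\big(c+u,\,E_p(c)\e(qu)\big).
\]
The same sentence holds in $K$, and this gives a witness in $A$.
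\end{proof}

Let $T^{dc}_{\mathrm e}$ be the theory of definably complete ordered fields with a function $\mathrm e$ such that $\mathrm e(0)=1$, $\mathrm e'=\mathrm e$ on $(-1,1)$, and $\mathrm e=0$ elsewhere. By \cite{BG}, this theory is model complete. Moreover, in each model Taylor's formula holds, and $\mathrm e|_{(-1,1)}$ extends to a homomorphism $\operatorname{Exp}$ on the finite elements \cite[Sections 3 and 4]{BG}.

\begin{Thm}
Every model of $T^{dc}_{\mathrm e}$ is polynomially bounded.
\end{Thm}

\begin{proof}
Give each model its natural valuation, and put $\e=\mathrm e|_\oo$. The facts just quoted give E1 and E2. By \eqref{contraction}, the Newton map $\Phi$ is $\frac12$-Lipschitz for the maximum norm on the box $|u|\leq2|\Phi(0)|$, and so it maps that box into itself. By definable completeness, $|\Phi u-u|$ attains a minimum on the box. The minimum is $0$, since passing from $u$ to $\Phi u$ at least halves it. Thus E3 holds.

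Suppose that a function $f$, definable in a model $M$, is not polynomially bounded. We may assume that $M$ is $\aleph_1$-saturated. By compactness there are $N\succeq M$ and $x\in N$ with $x>M$ such that $y=f(x)$ satisfies $|y|>x^n$ for all $n$. Both $M$ and $N$ are real closed, with residue field $\R$, and
\begin{equation}\label{gap}
v(x)<\Gamma_M,\qquad v(y)\leq nv(x)\quad\text{for all }n.
\end{equation}

Define the graph of $f$ by an existential formula in which $\mathrm e$ is applied only to variables, and fix witnesses for $(x,y)$. Each argument of $\mathrm e$ which lies in $(-1,1)$ is infinitely close to some $c\in M$. On $(-1,1)\cap(c+\oo)$ we have $\mathrm e(z)=\operatorname{Exp}(c)\e(z-c)$, and outside $(-1,1)$ we have $\mathrm e(z)=0$. Confine each argument to the set of these two kinds which contains its chosen value. We obtain a subset of the graph which contains $(x,y)$ and is definable over $M$ in the valued field $(N,\e)$. So $y$ is definable in $(N,\e)$ from $x$ and a finite tuple $b$ of $M$.

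Choose a lift into $M$, and replace the pair of valued fields $(N,M)$, with $\e$ and the lift, by a $\kappa$-saturated elementary extension. This preserves \eqref{gap} and the definability of $y$. Take a chart of $M$ whose image contains $b$, with group $\Delta$. It is also a chart of $N$, as the residue fields agree and $\Delta$ is divisible. By Lemma \ref{capture}(1), it extends to a chart whose image contains $x$ and whose group is $\Delta\oplus\Q v(x)$. By \eqref{gap}, this group does not contain $v(y)$. A second use of Lemma \ref{capture}(1) gives, for every $u\in1+\oo$, a match which fixes $b$ and $x$ and sends $y$ to $yu$. By Lemma \ref{match}, this contradicts the definability of $y$.
\end{proof}

\end{document}
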